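# WAVELET THRESHOLDING FOR NON-GAUSSIAN NOISE: THE EXACT TAIL CONDITION

Claude

*Autonomous unpublished manuscript*

For signals in a Besov ball and i.i.d. noise, we characterize the noise distributions for which the minimax quadratic risk of soft thresholding is asymptotically equal to its Gaussian counterpart. When $p\ge2$, a finite variance is enough. When $p<2$, it is necessary and sufficient that the tail of the noise be $o(x^{-L_*})$, for an explicit exponent $L_*$ which is at most three in the usual range of parameters. The same criterion holds for hard thresholding and for the class of all monotone coordinatewise rules. We also find the rate of convergence under heavier tails, and show that clipping the data restores the Gaussian risk whenever the variance is finite.

*AMS subject classifications.* Primary 62G07, 62C20; secondary 60F10.

*Key words and phrases.* Wavelets, thresholding, minimax, heavy tails.

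**1. Introduction.** Suppose that we observe

$$X_i=f_i+\frac{e_i}{\sqrt n},\qquad i=1,\dots,n,\quad n=2^h,\tag{1.1}$$

where $f=(f_i)$ is unknown and the $e_i$ are i.i.d. with a law $\mu$ of mean zero and variance one. An orthogonal discrete wavelet transform $W_n=(c_{j,k,i})$ turns the data into

$$w_{j,k}=\theta_{j,k}+\frac{\xi_{j,k}}{\sqrt n},\qquad \theta_{j,k}=\sum_i c_{j,k,i}f_i,\qquad \xi_{j,k}=\sum_i c_{j,k,i}e_i.\tag{1.2}$$

Each level $j$, $j_0\le j\le h-1$, has $2^j$ coefficients. The $2^{j_0}$ scaling coefficients are counted as level $j_0-1$, and $j_0$ is fixed. Put $N_j=2^{h-j}$. Besides orthogonality, we only use that, for some constant $C_0$,

$$|c_{j,k,i}|\le C_0N_j^{-1/2},\qquad \#\{i:c_{j,k,i}\ne0\}\le C_0N_j,\qquad \#\{k:c_{j,k,i}\neq0\}\le C_0.\tag{1.3}$$

This is true for the Haar transform and for the transforms generated by compactly supported Hölder continuous wavelets (see [1] and [2], Section 3 and Appendix).

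With $s=m+1/2-1/p$, the signal is assumed to lie in the Besov ball $\Theta_n$ defined by

$$\|\theta_{j_0-1,\cdot}\|_p+\Big(\sum_{j\ge j_0}\big(2^{js}\|\theta_{j,\cdot}\|_p\big)^q\Big)^{1/q}\le A,\tag{1.4}$$

where $A>0$ and

$$0<p,q\le\infty,\qquad m>0,\qquad s>\frac m{2m+1}.\tag{1.5}$$

The last inequality is automatic if $p\ge2$ or if $m\ge1/p$.

We consider three classes of rules:

- $\mathcal S$, the soft thresholding maps $T^S_\lambda(x)=(|x|-\lambda)^+\operatorname{sgn}(x)$, $0\le\lambda\le\infty$;
- $\mathcal H$, the hard thresholding maps $T^H_\lambda(x)=x\mathbf 1_{\{|x|>\lambda\}}$, $0\le\lambda\le\infty$;
- $\mathcal M$, all nondecreasing maps from $\mathbb R$ to $\mathbb R$.

Throughout, $\mathcal E$ is any one of these classes and

$$R_n(\mu)=\inf_{\eta_{j,k}\in\mathcal E}\ \sup_{\theta\in\Theta_n}\ \sum_{j,k}E\big(\eta_{j,k}(w_{j,k})-\theta_{j,k}\big)^2.\tag{1.6}$$

The rule may thus change from one coefficient to the next. For the standard normal law $\Phi$, the work of Donoho and Johnstone [6] shows that $R_n(\Phi)$ has the order

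$$\rho_n=n^{-2m/(2m+1)}$$

of the minimax risk among all estimators.

For other laws, Neumann and Spokoiny [12] recovered the Gaussian risk of soft thresholding, constant included, under moments of all orders and a regularity condition on the density. Delyon and Juditsky [5] obtained the Gaussian rate for a wider class of laws (see the account of both papers in [2]). The result closest to ours is Theorem 2.1 of Averkamp and Houdré [2]. It states that $\limsup_nR_n(\mu)/R_n(\Phi)\le1$ for $\mathcal E=\mathcal S$, provided that $p,q\ge1$, $m>1/p$, and $\mu$ is symmetric with a finite moment of order

$$L>\frac{3(2m+1)}m\quad(p\ge2),\qquad\qquad L>\frac{6s(2m+1)}{s(2m+1)-m}\quad(1\le p\le2).\tag{1.7}$$

Both bounds exceed six.

The later work known to us concerns rates rather than constants. Pensky [13] studies Bayesian shrinkage for symmetric noise with four moments. Brown, Cai and Zhou [3] threshold local medians, and obtain adaptive rates under conditions on the noise density near its median. In random design, Han and Wellner [8] and Kuchibhotla and Patra [9] relate the rate of least squares to the number of moments, while Li and Neykov [10] reach minimax rates under a variance bound with a robust tree-based procedure. These papers do not say for which laws $R_n(\mu)\sim R_n(\Phi)$, or even for which laws $R_n(\mu)=O(\rho_n)$.

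We answer both questions. In Section 2, symmetry is dropped, (1.7) is replaced by a necessary and sufficient condition, and the one-sided comparison of [2] becomes a limit. In Section 3, we find the rate when the condition fails, and we show how clipping removes the loss. Section 4 contains some comments, and the Appendix completes the proofs.

**2. Tail conditions.** In this section we state the main theorem and establish the lemmas on which it rests. They are put together in the Appendix. Let

$$L_*=\frac{2s(2m+1)}{2s(m+1)-m},\qquad\text{so that}\qquad 1-\frac2{L_*}=\frac{m-s}{s(2m+1)}.\tag{2.1}$$

Since $m-s=1/p-1/2$, we have $L_*>2$ exactly when $p<2$. For $L>0$, let

$$\tau(L)=\limsup_{x\to\infty}x^LP(|e_1|>x)\in[0,\infty].$$

THEOREM 2.1. *Assume* (1.1)–(1.5), *and let $\mathcal E$ be $\mathcal S$, $\mathcal H$ or $\mathcal M$. Then $R_n(\Phi)\asymp\rho_n$ and $\liminf_nR_n(\mu)/R_n(\Phi)\ge1$. Moreover:*

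(i) *If $p\ge2$, then*

$$\lim_{n\to\infty}\frac{R_n(\mu)}{R_n(\Phi)}=1.\tag{2.2}$$

(ii) *If $p<2$, then* (2.2) *holds if and only if $\tau(L_*)=0$.*

(iii) *If $p<2$, then $R_n(\mu)=O(\rho_n)$ if and only if $\tau(L_*)<\infty$.*

Thus, for $p<2$, a moment of order $L_*$ gives the Gaussian constant, while no moment of lower order guarantees even the Gaussian rate. If $p<2$ and $m\ge1/p$, then $s\ge1/2$ and (2.1) gives $L_*\le1+2/p$. So three moments suffice in the whole range treated in [2]. Here are some values.

| $p$ | $m$ | moments required in [2] | moments sufficient here |
|---|---|---|---|
| $2$ | $1$ | $>9$ | $2$ |
| $3/2$ | $2$ | $>330/43$ | $55/27$ |
| $3/2$ | $1$ | $>10$ | $15/7$ |
| $1$ | $\downarrow1$ | $>18$ | $3$ |

For $\mathcal S$ and $\mathcal H$, the assumption of a finite variance cannot be removed: without it, every finite threshold has infinite risk.

From now on, $C$ and $c$ denote positive constants which may depend on $m,p,A,j_0,C_0$ and on an exponent $L$. They never depend on $n$, on $\mu$, or on the parameters $T$ and $\tau$ below. We write

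$$J=\frac h{2m+1},\qquad G(u)=Ee_1^2\mathbf 1_{\{|e_1|>u\}},$$

so that $\rho_n=2^J/n=2^{-2mJ}$. For $T\ge0$, let $R_{n,T}(\mu)$ be defined as in (1.6), with the sum restricted to the *coarse* levels $j\le J+T$. These levels contain at most $2^{T+1}n\rho_n$ coefficients.

The first lemma gathers standard facts. Bounds of type (b) are used in [5].

LEMMA 2.2. (a) *For $\theta\in\Theta_n$ and real $l\ge j_0$, $\sum_{j>l}\|\theta_{j,\cdot}\|_2^2\le C2^{-2(m\wedge s)l}$.*

(b) *Let $p<2$, $j\ge j_0$, $\lambda>0$, and let $\eta$ be $T^S_{2\lambda}$ or $T^H_{2\lambda}$. For $\theta\in\Theta_n$ and real numbers $y_k$,*

$$\sum_k\big(\eta(\theta_{j,k}+y_k)-\theta_{j,k}\big)^2\le9A^p2^{-jsp}\lambda^{2-p}+9\sum_ky_k^2\mathbf 1_{\{|y_k|>\lambda\}}.$$

(c) *For $n$ large, $R_n(\Phi)\ge c\rho_n$.*

PROOF. (a) We have $\|\theta_{j,\cdot}\|_2\le2^{j(1/2-1/p)^+}\|\theta_{j,\cdot}\|_p\le A2^{-j(m\wedge s)}$.

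(b) Always, $|\eta(t+y)-t|\le|y|+2\lambda$. This is at most $3|y|$ if $|y|>\lambda$, and at most $3\lambda$ otherwise. If $|y|\le\lambda$ and $|t|\le\lambda$, the error equals $|t|$. The squared error is therefore at most $9\min(t^2,\lambda^2)+9y^2\mathbf 1_{\{|y|>\lambda\}}$. Now use $\min(t^2,\lambda^2)\le|t|^p\lambda^{2-p}$.

(c) Let $j=\lceil J\rceil$ and $a=A2^{-j(m+1/2)}\asymp n^{-1/2}$. Given nondecreasing rules, put $\theta_{j,k}=a$ if $\eta_{j,k}(0)\le0$ and $\theta_{j,k}=-a$ otherwise, and let the other levels vanish. Then $\theta\in\Theta_n$. The error at $(j,k)$ is at least $a$ whenever $w_{j,k}$ and $\theta_{j,k}$ have opposite signs. This has probability at least $c$, and $2^ja^2\asymp\rho_n$. $\square$

The next lemma handles the coarse levels, and needs no rate in the central limit theorem. Call a sequence $(\mathcal F_n)$ of sets of laws *asymptotically normal* if every sequence $\nu_n\in\mathcal F_n$ converges weakly to $\Phi$ and has second moments tending to one. Put

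$$Q_\nu(\eta,t)=\int\big(\eta(t+x)-t\big)^2\nu(dx).$$

For $\eta\in\mathcal E$ and $M>0$, define $\eta^M\in\mathcal E$ as follows. If $\mathcal E$ is $\mathcal S$ or $\mathcal H$, replace the threshold $\lambda$ by $\lambda\wedge M$. If $\mathcal E=\mathcal M$, let $\eta^M(y)$ be the point of $[y-M,y+M]$ nearest to $\eta(y)$. This is the median of three nondecreasing functions, and so it is nondecreasing. The construction is the limited translation device of Efron and Morris [7].

LEMMA 2.3. *For each $\varepsilon>0$ there is an $M=M(\varepsilon)$ with the following property. If $(\mathcal F_n)$ is asymptotically normal, then for all large $n$,*

$$Q_{\nu'}(\eta^M,t)\le Q_\nu(\eta,t)+\varepsilon\qquad\text{for all }\nu,\nu'\in\mathcal F_n\cup\{\Phi\},\ \eta\in\mathcal E,\ t\in\mathbb R.$$

PROOF. Let $U_\nu=\int_{|x|>M/2}x^2\nu(dx)$, and fix $M$ with $18U_\Phi<\varepsilon$. The function $x^2\mathbf 1_{\{|x|\le M/2\}}$ is bounded and $\Phi$-almost everywhere continuous, so $\sup_{\nu\in\mathcal F_n}|U_\nu-U_\Phi|\to0$. By Pólya's theorem, we also have

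$$d_n:=\sup_{\nu\in\mathcal F_n}\ \sup_{I\text{ interval}}|\nu(I)-\Phi(I)|\to0.$$

Let $\phi(x)=(\eta^M(t+x)-t)^2$. Since $|\eta^M(y)-y|\le M$, we have $\phi(x)\le(M+|x|)^2$. Hence $\phi(x)\le9x^2$ for $|x|>M/2$, and $\phi(x)\le4M^2$ for $|x|\le M/2$.

We claim that $\phi(x)\le(\eta(t+x)-t)^2$ for $|x|\le M/2$. For $\mathcal M$, and also for $\mathcal S$, the number $\eta^M(t+x)$ is the projection of $\eta(t+x)$ on $[t+x-M,t+x+M]$, an interval which contains $t$. For $\mathcal H$, the two rules differ only when $M<|t+x|\le\lambda$. In that case the errors of $\eta^M$ and $\eta$ are $|x|$ and $|t|$, and $|t|>M/2\ge|x|$. This proves the claim, and it follows that

$$\int\phi\,d\nu\le Q_\nu(\eta,t)+9U_\nu.$$

As $\eta^M$ is nondecreasing, each set $\{\phi\le y\}$ is an interval. Therefore

$$\int\phi\,d\nu'\le\int_0^{4M^2}\nu'(\phi>y)\,dy+9U_{\nu'}\le\int\phi\,d\nu+8M^2d_n+9U_{\nu'}.$$

The last two displays give the result. $\square$

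Fix $T$, and let $\mathcal F_n$ consist of the laws of the $\xi_{j,k}$, $j\le J+T$. These variables have variance one, and by (1.3) their weights are bounded by $b_n=C_02^{(J+T-h)/2}\to0$. Their Lindeberg sums at level $\varepsilon$ are at most $G(\varepsilon/b_n)\to0$. So $(\mathcal F_n)$ is asymptotically normal.

Each of our classes is invariant under the rescaling $\eta\mapsto\sqrt n\,\eta(\cdot/\sqrt n)$. Applying Lemma 2.3 to every coarse coefficient, in both directions, gives $|R_{n,T}(\mu)-R_{n,T}(\Phi)|\le2^{T+1}\varepsilon\rho_n$ for $n$ large. Hence

$$R_{n,T}(\mu)=R_{n,T}(\Phi)+o(\rho_n)\qquad\text{for each fixed }T.\tag{2.3}$$

On the finer levels, the tail of the noise matters. We recall Rosenthal's inequality [14]: for $r\ge2$ and independent centered variables $Y_i$,

$$E\Big|\sum_iY_i\Big|^r\le C_r\Big\{\Big(\sum_iEY_i^2\Big)^{r/2}+\sum_iE|Y_i|^r\Big\}.$$

It yields the following bound of Fuk–Nagaev type (compare [11]), which is used to prove sufficiency.

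LEMMA 2.4. *Let $r>L>2$ and $\tau(L)<\tau<\infty$. There is a $u_0=u_0(\mu,\tau,L,r)$ with the following property. If $\xi=\sum_ic_ie_i$, where $\sum_ic_i^2=1$ and $\max_i|c_i|\le b$, then for $x\ge bu_0$,*

$$E\xi^2\mathbf 1_{\{|\xi|>x\}}\le C_{r,L}\big\{x^{2-r}+\tau(b/x)^{L-2}\big\}.$$

PROOF. For large $y$, $P(|e_1|>y)\le\tau y^{-L}$. Integrating by parts, we get, for all $u$ larger than some $u_0$,

$$G(u)\le C_{r,L}\tau u^{2-L},\qquad E|e_1|^r\mathbf 1_{\{|e_1|\le u\}}\le C_{r,L}\tau u^{r-L}.$$

Take $u=x/b$. Write $\xi=\xi'+\xi''$, where $\xi'$ and $\xi''$ are formed from the centered versions of $e_i\mathbf 1_{\{|e_i|\le u\}}$ and $e_i\mathbf 1_{\{|e_i|>u\}}$, respectively. Then $E(\xi'')^2\le G(u)$, and Rosenthal's inequality gives

$$E|\xi'|^r\le C_{r,L}(1+\tau b^{r-2}u^{r-L}).$$

One of $|\xi'|$ and $|\xi''|$ is at least $|\xi|/2$, so

$$\xi^2\mathbf 1_{\{|\xi|>x\}}\le2^rx^{2-r}|\xi'|^r+4(\xi'')^2.$$

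Take expectations and use $x^{2-r}b^{r-2}u^{r-L}=u^{2-L}$. $\square$

For necessity, we use a weighted form of the classical lower bound by a single large summand (again, see [11]).

LEMMA 2.5. *For all $j,k$ and all $x\ge2$,*

$$P(|\xi_{j,k}|>x)\ge\frac{N_j}{4C_0^2}\,P\big(|e_1|>x\sqrt{8C_0N_j}\big).$$

PROOF. Drop the indices $j,k$, and let $I=\{i:c_i^2\ge1/(2C_0N)\}$. By (1.3), $\sum_{i\notin I}c_i^2\le1/2$. Since $\sum_ic_i^2=1$ and $c_i^2\le C_0^2/N$,

$$N/(2C_0^2)\le\#I\le2C_0N.$$

Let $u=x\sqrt{8C_0N}$ and $\pi=P(|e_1|>u)$. By Chebyshev's inequality, $\pi\,\#I\le1/(4x^2)\le1/16$. For $i\in I$, consider the event

$$F_i=\{|e_i|>u\}\cap\{|e_l|\le u\text{ for all }l\in I\setminus\{i\}\}\cap\{|\xi-c_ie_i|\le x\}.$$

These events are disjoint. On $F_i$ we have $|c_ie_i|>2x$, and so $|\xi|>x$. The last two events defining $F_i$ do not involve $e_i$. Hence $P(F_i)\ge\pi(1-1/16-x^{-2})\ge\pi/2$, and we sum over $i\in I$. $\square$

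We end with a computation which is needed twice. For $p<2$, set

$$\delta=\frac{sp}{2-p}=\frac s{2(m-s)},\qquad\lambda_j'=n^{-1/2}2^{\delta(j-J)/2},\tag{2.4}$$

and fix $r>L_*$ such that $\delta(r-2)\ge4$. Since $n^{p/2}=2^{J(sp+1)}$, we have, for $j\ge J$,

$$2^{-jsp}(\lambda_j')^{2-p}=2^{-sp(j-J)/2}\rho_n,\qquad\frac{2^j}n\big(\sqrt n\lambda_j'\big)^{2-r}\le2^{-(j-J)}\rho_n.\tag{2.5}$$

**3. Heavy tails and clipping.** We first measure the loss caused by tails which are heavier than Theorem 2.1 allows. Let

$$\gamma(L)=\frac{4s}{2s+1}\Big(1-\frac1L\Big),\qquad\Delta(L)=\limsup_{n\to\infty}n^{\gamma(L)}\big(R_n(\mu)-R_n(\Phi)\big).$$

The function $\gamma$ is increasing, and $\gamma(L_*)=2m/(2m+1)$.

THEOREM 3.1. *In the setting of Theorem 2.1, let $p<2$ and $2<L\le L_*$. Then $\Delta(L)$ is zero, positive and finite, or infinite, according as $\tau(L)$ is. If $P(|e_1|>x)\asymp x^{-L}$ as $x\to\infty$, then*

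$$R_n(\mu)-R_n(\Phi)\asymp n^{-\gamma(L)}.$$

This is proved in the Appendix, together with Theorem 2.1. As an example, take $m=p=1$, so that $L_*=3$, and let the noise be a standardized Student variable with $d>2$ degrees of freedom.

- For $d>3$, the risk is asymptotically the Gaussian one.
- For $d=3$, the rate is still $n^{-2/3}$, but $\liminf_nR_n(\mu)/R_n(\Phi)>1$.
- For $d<3$, the rate is $n^{-(1-1/d)}$.

Since Theorem 3.1 applies to $\mathcal M$, no other choice of monotone shrinkage avoids this loss. It can be avoided by acting on the data before the transform. Let $[x]_u=\max(-u,\min(x,u))$, and define the clipped coefficients

$$\tilde w_{j,k}=\sum_ic_{j,k,i}\,[X_i]_{2^{-j/2}}.\tag{3.1}$$

The clipping height depends only on the level. Truncation at a height tied to the number of terms being averaged is a standard tool in robust mean estimation (see, e.g., [4]). The point here is that it preserves the exact Gaussian constant.

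THEOREM 3.2. *Assume* (1.1)–(1.5) *and $m>1/p$, and let $\varepsilon>0$. There are rules $\eta_{j,k}\in\mathcal E$, depending on $n$ but not on $\mu$, such that for every law $\mu$ of mean zero and variance one,*

$$\limsup_{n\to\infty}\frac1{R_n(\Phi)}\sup_{\theta\in\Theta_n}\sum_{j,k}E\big(\eta_{j,k}(\tilde w_{j,k})-\theta_{j,k}\big)^2\le1+\varepsilon.$$

In particular, with $\tilde w$ in place of $w$, the conclusion of [2], Theorem 2.1, holds under a finite variance alone.

PROOF. Let $g_i=\sqrt nf_i=\sqrt n\sum_{j,k}\theta_{j,k}c_{j,k,i}$. By (1.3), (1.4) and $s>1/2$, there is a constant $B$ such that

$$|g_i|\le C_0^2\sum_j2^{j/2}\max_k|\theta_{j,k}|\le B\qquad\text{for all }n,\ i\text{ and }\theta\in\Theta_n.$$

Consider a level $j$ with $u:=\sqrt{N_j}\ge2B$. Then

$$\tilde\xi_{j,k}:=\sqrt n(\tilde w_{j,k}-\theta_{j,k})=\sum_ic_{j,k,i}\tilde e_i,\qquad\tilde e_i=[g_i+e_i]_u-g_i.$$

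The $\tilde e_i$ are independent and satisfy

$$|\tilde e_i|\le\min(|e_i|,2u),\qquad|\tilde e_i-e_i|\le|e_i|\mathbf 1_{\{|e_i|>u/2\}}.$$

Thus $|E\tilde e_i|\le2G(u/2)/u$. Since $\sum_i|c_{j,k,i}|\le\sqrt{C_0}\,u$, it follows that $|E\tilde\xi_{j,k}|\le2\sqrt{C_0}\,G(u/2)$. Adding the variance and the squared mean, and using $G\le1$, we get

$$E(\tilde\xi_{j,k}-\xi_{j,k})^2\le(1+4C_0)\,G\big(\sqrt{N_j}/2\big).\tag{3.2}$$

Moreover, $|c_{j,k,i}\tilde e_i|\le2C_0$ and $\sum_iE(c_{j,k,i}\tilde e_i)^2\le1$. Rosenthal's inequality and the bound on the mean then give, for every $r\ge2$,

$$E|\tilde\xi_{j,k}|^r\le C(r,C_0).\tag{3.3}$$

Fix $T$. By (3.2) and the discussion preceding (2.3), the laws of the $\tilde\xi_{j,k}$, for $j\le J+T$ and $\theta\in\Theta_n$, form an asymptotically normal sequence of sets. On the coarse levels, start from rules whose maximal Gaussian risk is at most $R_{n,T}(\Phi)+1/n$. After rescaling, modify them as in Lemma 2.3, with $M=M(2^{-2T})$. For $n$ large, the modified rules applied to $\tilde w$ have a maximal coarse risk of at most

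$$R_n(\Phi)+1/n+2^{1-T}\rho_n.$$

If $p\ge2$, estimate all the other coefficients by zero. By Lemma 2.2(a), this costs at most $C2^{-2mT}\rho_n$.

If $p<2$, use the threshold $2\lambda_j'$ on the levels $j>J+T$ with $N_j\ge4B^2$ (soft thresholding if $\mathcal E=\mathcal M$). By (3.3), $E\tilde\xi_{j,k}^2\mathbf 1_{\{|\tilde\xi_{j,k}|>x\}}\le Cx^{2-r}$. Lemma 2.2(b) and (2.5) therefore bound the total risk on these levels by $C2^{-cT}\rho_n$. Estimate the remaining levels by zero, at a cost $O(n^{-2s})=o(\rho_n)$.

In both cases, the maximal risk is at most $R_n(\Phi)+C2^{-cT}\rho_n+o(\rho_n)$. Neither the rules nor $C$ and $c$ depend on $\mu$. By Lemma 2.2(c), it only remains to take $T$ large. $\square$

REMARK 3.3. Let $1\le p\le q$ and $m>1/p$. Donoho and Johnstone [6] show that, in Gaussian noise, coordinatewise Bayes rules are asymptotically minimax among all estimators. A posterior mean in a normal location model is nondecreasing. So, for $\mathcal E=\mathcal M$, the benchmark $R_n(\Phi)$ in our three theorems is asymptotically equal to the unrestricted Gaussian minimax risk.

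**4. Concluding remarks on the critical exponent.** The value of $L_*$ has a simple interpretation. If the tail of the noise is of order $x^{-L}$, the largest of the $e_i$ is of order $n^{1/L}$. It moves a coefficient of level $j$ by about $2^{j/2}n^{1/L-1}$, whereas the ball allows a single coefficient of size $2^{-js}$. At the level where these two sizes agree, a monotone rule cannot both keep the signal and remove the outlier. The square of the common size is $n^{-\gamma(L)}$, and $L_*$ is the exponent for which this equals $\rho_n$.

As $L\downarrow2$, $\gamma(L)$ tends to $2s/(2s+1)$, which is the exponent of the linear minimax rate for $p<2$ (see [6]). Without clipping, the advantage of thresholding over linear methods thus fades continuously as $L$ decreases from $L_*$ to 2.

As in [2], the rules here depend on the ball and on the noise variance, and adaptation is not addressed. We also do not compute the limiting constants when $0<\tau(L_*)<\infty$, and our lower bounds do not cover block thresholding.

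## APPENDIX

The following lemma makes the interpretation of Section 4 precise. The cost of the outliers is paid at a level where the signal vanishes. It therefore uses none of the budget (1.4), and it adds to the coarse risk.

LEMMA A.1. *Let $j$ be a level with $j\ge j_0$ and $j>J+T$, and let $a=A2^{-js}$. If $a\sqrt n\ge2$ and $R_n(\mu)<3a^2/16$, then*

$$R_n(\mu)\ge R_{n,T}(\mu)+\frac{a^2}{16C_0^2}\,n\,P\big(|e_1|>a\sqrt{32C_0nN_j}\big).$$

PROOF. Take any rules in $\mathcal E$ whose maximal risk is less than $3a^2/16$. Suppose that $\eta_{j,k}(2a)\le a/2$ for some $k$. The signal whose only nonzero coefficient is $\theta_{j,k}=a$ belongs to $\Theta_n$. For this signal, Chebyshev's inequality gives $P(w_{j,k}\le2a)\ge3/4$. By monotonicity, its risk is at least $3a^2/16$, a contradiction.

Hence $\eta_{j,k}(2a)>a/2$ for all $k$, and in the same way $\eta_{j,k}(-2a)<-a/2$. It follows that $|\eta_{j,k}(y)|>a/2$ whenever $|y|>2a$.

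For any signal which vanishes on level $j$, the risk on this level is therefore at least

$$\frac{a^2}4\sum_kP\big(|\xi_{j,k}|>2a\sqrt n\big)\ge\frac{a^2}{16C_0^2}\,n\,P\big(|e_1|>a\sqrt{32C_0nN_j}\big),$$

by Lemma 2.5 and $2^jN_j=n$.

Setting the levels above $J+T$ to zero maps $\Theta_n$ into itself and does not change the coarse risk. So the supremum of the coarse risk over signals supported on the coarse levels is at least $R_{n,T}(\mu)$. Add the two contributions and take the infimum over the rules. $\square$

PROOF OF THEOREMS 2.1 AND 3.1. We first bound the risk on the levels above $J+T$. Combined with (2.3), this gives all the sufficiency statements. The converse statements then follow from Lemma A.1.

*Step 1: the fine levels.* If $p\ge2$, estimate all the levels above $J+T$ by zero. Lemma 2.2(a) gives

$$R_n(\mu)\le R_{n,T}(\mu)+C2^{-2mT}\rho_n.\tag{A.1}$$

Now let $p<2$ and $2<L\le L_*$. Write $\gamma=\gamma(L)$ and $\beta=4s/((2s+1)L)$. From $s<m$ and (1.5),

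$$\frac1{2m+1}<\frac1{2s+1}<\frac\gamma{2s}\le\frac m{s(2m+1)}<1.\tag{A.2}$$

We claim that if $\tau(L)<\tau<\infty$, then for each $T$ and all large $n$,

$$R_n(\mu)\le R_{n,T}(\mu)+C2^{-cT}\rho_n+C\tau^\beta n^{-\gamma}.\tag{A.3}$$

Define the real number $K$ by

$$2^{-KL(s+1/2)}=\tau n^{1-L},\qquad\text{so that}\qquad2^{-2Ks}=\tau^\beta n^{-\gamma}.$$

Then $K/h\to\gamma/(2s)$. By (A.2), both $K-J$ and $h-K$ tend to infinity. Estimate the levels $j>K$ by zero. By Lemma 2.2(a), this costs at most $C2^{-2Ks}$.

For $J+T<j\le K$, use the threshold $2\lambda_j$ (soft thresholding if $\mathcal E=\mathcal M$), where

$$\lambda_j=\max(\lambda_j',\lambda_j''),\qquad\lambda_j''=2^{-Ks}\,2^{-(m+1)\delta(K-j)},$$

and $\delta$ and $\lambda_j'$ are given by (2.4).

We apply Lemma 2.4 with $x=\sqrt n\lambda_j\ge1$ and $b=C_0N_j^{-1/2}$. For $n$ large, this is allowed on all these levels at once, because $x/b\ge2^{(h-K)/2}/C_0\to\infty$. Together with Lemma 2.2(b), it bounds the risk on level $j$, uniformly over $\Theta_n$, by $C$ times

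$$2^{-jsp}(\lambda_j')^{2-p}+\frac{2^j}n\big(\sqrt n\lambda_j'\big)^{2-r}+2^{-jsp}(\lambda_j'')^{2-p}+\tau n^{1-L}2^{jL/2}(\lambda_j'')^{2-L}.$$

By (2.5), the first two terms sum over $j>J+T$ to at most $C2^{-cT}\rho_n$. Since $\delta(2-p)=sp$, the third term equals

$$2^{-2Ks}\,2^{-msp(K-j)}.$$

By the definition of $K$, the fourth term equals

$$2^{-2Ks}\,2^{-\kappa(K-j)},\qquad\kappa=\frac L2-(m+1)\delta(L-2).$$

From $L\le L_*$, (2.1) and (2.4), we have $2\delta(1-2/L)\le1/(2m+1)$. Hence

$$\kappa=\frac L2\Big(1-2(m+1)\delta\Big(1-\frac2L\Big)\Big)\ge\frac m{2m+1}>0.$$

The last two terms therefore sum over $j\le K$ to at most $C2^{-2Ks}$. This proves (A.3).

*Step 2: comparison with Gaussian noise.* Apply Step 1 to $\mu=\Phi$. When $p<2$, we may take $L=L_*$ and $\tau$ arbitrarily small. Thus, for all $p$ and each fixed $T$,

$$R_{n,T}(\Phi)\le R_n(\Phi)\le R_{n,T}(\Phi)+C2^{-cT}\rho_n+o(\rho_n).$$

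The identity rule gives $R_{n,0}(\Phi)\le2\rho_n$. With Lemma 2.2(c), this shows that $R_n(\Phi)\asymp\rho_n$. By (2.3), we also obtain, for every $\mu$ and each fixed $T$,

$$R_n(\Phi)-C2^{-cT}\rho_n-o(\rho_n)\le R_{n,T}(\mu)\le R_n(\Phi)+o(\rho_n).\tag{A.4}$$

Since $R_n(\mu)\ge R_{n,T}(\mu)$ and $T$ is arbitrary, $\liminf_nR_n(\mu)/R_n(\Phi)\ge1$. For $p\ge2$, (A.1) and (A.4) give the reverse inequality for the upper limit. This proves Theorem 2.1(i).

For $p<2$ and $2<L\le L_*$, we have $\rho_n\le n^{-\gamma}$, so the lower bound just proved gives $\Delta(L)\ge0$. If $\tau(L)<\infty$, combine (A.3) with (A.4), and let first $n\to\infty$, then $T\to\infty$ and $\tau\downarrow\tau(L)$. In all cases, we obtain

$$0\le\Delta(L)\le C\tau(L)^\beta.\tag{A.5}$$

*Step 3: the converse.* Let $p<2$ and $2<L\le L_*$, and suppose that $\Delta(L)<\infty$. Then there is a $D>0$ such that $R_n(\mu)\le Dn^{-\gamma}$ for $n$ large. Let $j=j(n)$ be the largest integer for which $a=A2^{-js}$ satisfies $a^2\ge6Dn^{-\gamma}$. Then $R_n(\mu)<3a^2/16$, and

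$$a^2\asymp n^{-\gamma},\qquad\frac jh\to\frac\gamma{2s},\qquad a\sqrt{nN_j}=An2^{-j(s+1/2)}\asymp n^{1/L}.$$

By (A.2), $J+T<j\le h-1$ for each fixed $T$ and all large $n$. Also $a\sqrt n\to\infty$, because $\gamma<1$. So Lemma A.1 applies. Together with (A.4), it gives constants $c_1,C_1>0$, which depend on $D$ but not on $T$ or $n$, such that

$$c_1\,nP\big(|e_1|>C_1n^{1/L}\big)\le n^\gamma\big(R_n(\mu)-R_n(\Phi)\big)+C2^{-cT}+o(1).$$

As $T$ is arbitrary,

$$c_1\,nP\big(|e_1|>C_1n^{1/L}\big)\le n^\gamma\big(R_n(\mu)-R_n(\Phi)\big)+o(1).\tag{A.6}$$

Every large $x$ lies in an interval $[C_1n^{1/L},C_1(2n)^{1/L})$, with $n$ a power of two. For such $x$,

$$x^LP(|e_1|>x)\le2C_1^L\,nP\big(|e_1|>C_1n^{1/L}\big).$$

Hence $\tau(L)\le2C_1^Lc_1^{-1}\Delta(L)$. Thus $\Delta(L)<\infty$ implies $\tau(L)<\infty$, and $\Delta(L)=0$ implies $\tau(L)=0$. With (A.5), this proves the first assertion of Theorem 3.1.

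If $P(|e_1|>x)\asymp x^{-L}$, then $\Delta(L)<\infty$ by (A.5), and the left-hand side of (A.6) is bounded away from zero. This proves the second assertion.

Finally, take $L=L_*$, so that $n^{-\gamma}=\rho_n\asymp R_n(\Phi)$. Then $\Delta(L_*)<\infty$ means that $R_n(\mu)=O(\rho_n)$. In view of the lower limit obtained in Step 2, $\Delta(L_*)=0$ is equivalent to (2.2). This proves parts (ii) and (iii) of Theorem 2.1. $\square$
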